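\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Optimal exponents for minimal connections]{Optimal exponents in the monotonicity formulas for minimal connections}
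\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{minimal connections, monotonicity formula, deformed Donaldson--Thomas connections, complex Monge--Amp\`ere equation}
\subjclass[2020]{53C07, 58E15, 32W20}

\begin{abstract}
Minimal connections are the critical points of the mirror volume of Hermitian connections on a line bundle. Kawai proved monotonicity formulas for three versions of this volume and asked whether the powers of the radius in them are optimal. We determine the optimal power for each version in every dimension.

(1) We prove the optimal formulas on arbitrary Riemannian manifolds, with no curvature condition and no additive error term. They give a vanishing theorem on Euclidean space of any dimension.

(2) We show that no larger power is possible, even up to a constant factor, by constructing minimal connections whose volume concentrates on a line in odd dimensions and at a point in even dimensions $n\ge4$.

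(3) For deformed Donaldson--Thomas connections, the optimal power up to a constant factor is $3$ in the $G_2$ case and $0$ in the ${\rm Spin}(7)$ case.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a smooth 2-form $\beta$ on an oriented Riemannian manifold $(X,g)$ of dimension $n\ge2$. Write $\beta^\sharp$ for the corresponding skew-symmetric endomorphism, and put
\[
v=v(\beta)=\sqrt{\det(\id+\beta^\sharp)},\qquad
A=v\,(\id-\beta^\sharp\circ\beta^\sharp)^{-1},\qquad S=A-\id .
\]
The integrals of $\tr A$, $v$ and $v-1$ are the \textbf{modified volume}, the \textbf{volume} and the \textbf{normalized volume} of $\beta$. A Hermitian connection $\nabla$ on a line bundle is \textbf{minimal} if it is critical for the volume of $\beta=-\ii F_\nabla$. By the proof of \cite[Proposition 5.1]{K}, the curvature of a minimal connection is characterized by
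\begin{equation}\label{eq:min}
d\beta=0,\qquad d^*(A\circ\beta^\sharp)^\flat=0 .
\end{equation}
We call any solution of \eqref{eq:min} a minimal 2-form. On a ball, every minimal 2-form comes from a minimal connection.

The tensor $S$ is the stress-energy tensor in the sense of Baird and Eells \cite{BE}, and $\beta$ satisfies a \textbf{conservation law} if $\dv S=0$. Minimal 2-forms do so \cite[Theorem 1.3]{K}. Deformed Hermitian Yang--Mills (dHYM) connections on K\"ahler manifolds are minimal. So are deformed Donaldson--Thomas (dDT) connections for closed $G_2$-structures and for torsion-free ${\rm Spin}(7)$-structures \cite[Theorem 1.5]{K}.

\subsection*{Motivation}
The exponent $n-4$ in Price's monotonicity formula \cite{P} governs the dimension of the sets along which Yang--Mills connections bubble \cite{T}. With a similar theory in mind, Kawai \cite{K} looked for densities $\fe$ and exponents $\kappa$ such that
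\begin{equation}\label{eq:mono}
\rho\longmapsto\frac{e^{a\rho^2}}{\rho^{\kappa}}\int_{B_\rho(p)}\fe\,\vol_g
\quad\text{is non-decreasing on }(0,r_p].
\end{equation}
His main theorem \cite[Theorem 1.1]{K} gives $\kappa=1$ for $\tr A$ in all dimensions, for $v$ in odd dimensions, and for $v$ and $v-1$ in dimension two with real analytic data. For $v-1$ in odd dimensions it gives $\kappa=1$ under positivity conditions on the curvature of $g$, and with an additive error term. For $G_2$-dDT connections he obtained the exponents $5/2$ for $v$ and $13/7$ for $v-1$. In \cite[Remark 1.7]{K} he asked whether these exponents are optimal. We know of no later work on this question, and we answer it here.

\subsection*{Main Results}

\begin{theorem}\label{thm:A}
Fix a point $p$ of an arbitrary oriented Riemannian manifold $(X^n,g)$. There are $r_p>0$ and $a\ge0$ such that \eqref{eq:mono} holds for every 2-form satisfying a conservation law, with $\kappa$ given by the following table. For the single entry $n=3$, $\fe=v-1$, we assume that the 2-form is minimal.
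\[
\begin{array}{l|ccc}
 & \fe=\tr A & \fe=v & \fe=v-1\\ \hline
n=2 & 2&2&2\\
n\ge3\text{ odd} & 1&1&1\\
n\ge4\text{ even} & 2&0&0
\end{array}
\]
For even $n\ge6$, the density $\fe=\tr S$ is nonnegative, vanishes exactly where $\beta$ does, and satisfies \eqref{eq:mono} with $\kappa=2$. On $\R^n$ one can take $a=0$ and any $r_p$.
\end{theorem}

The first two entries of the middle row are Kawai's, and the entries $0$ are trivial. The extra assumption for $n=3$ cannot be dropped (Remark \ref{rem:3d}).

To state optimality in a strong form, fix a class of connections on the Euclidean unit ball $B_1$. Call $\kappa$ \textbf{admissible} for $\fe$ if there is a constant $C$ such that every connection in the class satisfies
\begin{equation}\label{eq:adm}
\int_{B_\sigma}\fe\le C\sigma^\kappa\int_{B_{1/2}}\fe\qquad(0<\sigma<1/2).
\end{equation}
This is weaker than \eqref{eq:mono}, whatever $a$ and $r_p$ are.

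\begin{theorem}\label{thm:B}
Every exponent in Theorem \ref{thm:A} is the largest admissible exponent for the class of minimal connections.
\end{theorem}

In particular, in even dimensions $n\ge4$ the volume and the normalized volume satisfy no monotonicity formula with a positive exponent. This is the hardest part of the paper, and it holds already for dHYM connections.

\begin{theorem}\label{thm:C}
\begin{enumerate}
\item Let $X^7$ be connected, with a closed $G_2$-structure. Each $G_2$-dDT connection has a sign $\varsigma\in\{\pm1\}$ such that \eqref{eq:mono} holds for $\fe=v-\varsigma$ with $\kappa=3$. For both $\fe=v$ and $\fe=v-1$,
\[
\frac{e^{a\sigma^2}}{\sigma^3}\int_{B_\sigma(p)}\fe\,\vol_g\le\frac97\cdot\frac{e^{a\rho^2}}{\rho^3}\int_{B_\rho(p)}\fe\,\vol_g\qquad(0<\sigma<\rho\le r_p).
\]
\item The largest admissible exponent for $v$, and for $v-1$, is $3$ for $G_2$-dDT connections and $0$ for ${\rm Spin}(7)$-dDT connections.
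\end{enumerate}
\end{theorem}

The vanishing theorems of \cite{K} concern odd $n$ and $n=2$ with growth $o(r)$, and $G_2$-dDT connections with growth $o(r^{13/7})$. We obtain the following.

\begin{corollary}\label{cor:D}
A minimal connection on $\R^n$ is flat if, as $r\to\infty$,
\[
\int_{B_r}(v-1)=
\begin{cases}
o(r)& n\text{ odd},\\
o(r^2)& n\text{ even},\ n\neq4,\\
o(\log r)& n=4.
\end{cases}
\]
For a $G_2$-dDT connection on $\R^7$, growth $o(r^3)$ suffices.
\end{corollary}

The proofs go as follows. We apply the first variation identity to $A$ minus a constant multiple of the identity, chosen so that the whole tensor is bounded by the density in question. The curvature of $g$ is then absorbed by the factor $e^{a\rho^2}$. Dimension three needs a second integral identity and a Poincar\'e inequality on the sphere.

For optimality we start on $\cx^2$, where the dHYM equation is a Monge--Amp\`ere equation. We choose boundary values with a very narrow well near a complex curve. The solution then carries its volume on the curve, with a weight that we can prescribe. For the curves $z_1^Nz_2=\mathrm{const}$ and suitable weights, these measures tend to a point mass. All other examples are derived from this one, except those coming from dimensions two and three.

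\begin{remark}
Our examples live on balls, and we do not know whether the growth rates in Corollary \ref{cor:D} are optimal for minimal connections. We also do not know whether the factor $9/7$, which is needed in our proof only when $\varsigma=-1$, can be removed.
\end{remark}

\subsection*{Organization of this paper}
Section \ref{sec:alg} contains the pointwise estimates. Section \ref{sec:mono} proves Theorem \ref{thm:A}, Theorem \ref{thm:C} (1) and Corollary \ref{cor:D}. Section \ref{sec:MA} constructs the solutions of the Monge--Amp\`ere equation. Section \ref{sec:opt} uses them to prove Theorem \ref{thm:B} and Theorem \ref{thm:C} (2).

\subsection{Notation}
An inequality between a symmetric endomorphism and a number refers to all eigenvalues. We omit volume forms from integrals and identify functions with the measures they define. Hausdorff measure is $\cH^d$, and $\wto$ denotes convergence against continuous functions with compact support. This convergence is metrizable on positive Radon measures, so diagonal arguments are allowed.

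\section{The stress-energy tensor}\label{sec:alg}

\begin{lemma}\label{lem:alg}
The following hold for any 2-form.
\begin{enumerate}
\item $0<A\le v$ and $-(v-1)\le S\le v-1$. If $\beta^\sharp$ has a kernel, for instance if $n$ is odd, then $v\le\tr A\le nv$.
\item If $n$ is even, then $A\le\frac12\tr A$.
\item If $n\ge5$ is odd, then $\tr S\ge v-1$.
\item If $n\ge4$ is even, then $\tr S\ge n(v^{1-4/n}-1)\ge0$. If $n=4$ and $\tr S=0$, then $S=0$.
\item If $n\ge6$ is even, then $-\frac n2\tr S\le S\le\frac12\tr S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=\lfloor n/2\rfloor$ and write $\beta=\sum_{j=1}^m\lambda_je^{2j-1}\wedge e^{2j}$ in an orthonormal coframe. Then $v^2=\prod(1+\lambda_j^2)$. The eigenvalues of $A$ are the numbers $\alpha_j=v/(1+\lambda_j^2)\in[1/v,v]$, each taken twice, together with $v$ if $n$ is odd. Since $1/v-1\ge1-v$, this gives (1) and (2).

We have $\prod\alpha_j=v^{m-2}$. The inequality of arithmetic and geometric means gives $\sum\alpha_j\ge mv^{1-2/m}$, with equality only if all $\alpha_j$ agree. This proves (3) and (4).

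If $m\ge3$, then $\prod_{j\ne k}\alpha_j\ge v^{m-3}\ge1$ for every $k$, so $\sum_{j\ne k}(\alpha_j-1)\ge0$. For even $n$ this says that $\alpha_k-1\le\frac12\tr S$. It follows that
\[
\alpha_k-1=\tfrac12\tr S-\sum_{j\ne k}(\alpha_j-1)\ge-\tfrac{m-2}2\tr S,
\]
which proves (5).
\end{proof}

\section{The monotonicity formulas}\label{sec:mono}

\subsection{The basic inequality}
Let $r$ be the distance from $p$ and $\nu=\operatorname{grad}r$. Choose $r_p$ below the injectivity radius at $p$, and $c_p\ge0$ such that $\operatorname{Hess}(r^2/2)-g$ has operator norm at most $c_pr^2$ on $B_{r_p}=B_{r_p}(p)$. Set $a=n^2c_p/2$. On $\R^n$ we take $c_p=0$.

Let $\fe\ge0$ be continuous and put $E(\rho)=\int_{B_\rho}\fe$. Suppose that $T$ is a divergence free symmetric endomorphism field with $-n\fe\le T\le\fe$. The divergence of $T(r\nu)$ is $\tr(T\circ\operatorname{Hess}(r^2/2))$, so
\begin{equation}\label{eq:poh}
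\Big|\int_{B_\rho}\tr T-\rho\int_{\partial B_\rho}g(T\nu,\nu)\Big|\le2a\rho^2E(\rho).
\end{equation}

\begin{lemma}\label{lem:basic}
If in addition $\tr T\ge\kappa\fe$, then \eqref{eq:mono} holds.
\end{lemma}

\begin{proof}
By \eqref{eq:poh}, $\kappa E\le\rho E'+2a\rho^2E$. This is the differential form of \eqref{eq:mono}.
\end{proof}

\subsection{2-forms satisfying a conservation law}

\begin{proof}[Proof of Theorem \ref{thm:A}, except for $n=3$, $\fe=v-1$]
Both $A$ and $S$ are divergence free. By Lemma \ref{lem:alg}, we may apply Lemma \ref{lem:basic} to the following triples $(T,\fe,\kappa)$:
\[
\begin{array}{ll}
(A,\ \tr A,\ 1),\quad(A,\ v,\ 1)&n\text{ odd},\\[2pt]
(S,\ v-1,\ 1)&n\ge5\text{ odd},\\[2pt]
(A,\ \tfrac12\tr A,\ 2)&n\text{ even},\\[2pt]
(S,\ \tfrac12\tr S,\ 2)&n\ge6\text{ even}.
\end{array}
\]
The zeros of $\tr S$ are described by Lemma \ref{lem:alg} (4). If $n=2$, then $A=v^{-1}\id$, so $v$ is locally constant. All three densities are then constant on $B_{r_p}$, and we use $(\fe\cdot\id,\ \fe,\ 2)$.
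\end{proof}

\subsection{3-dimensional case}
Write $\beta=i(Y)\vol_g$. Then
\begin{equation}\label{eq:3d}
v=\sqrt{1+|Y|^2},\qquad A=\frac{\id+Y^\flat\otimes Y}{v},\qquad\tr S=v+\frac2v-3 .
\end{equation}
On a ball, \eqref{eq:min} says that $\dv Y=0$ and $Y=v\operatorname{grad}u$ for some function $u$. Necessarily $|du|<1$ and $v=(1-|du|^2)^{-1/2}$. This is the known correspondence between static Born--Infeld fields and maximal spacelike graphs; see \cite{Y}.

\begin{lemma}\label{lem:sphere}
There is $L>1$ with the following property. Let $f$ be a smooth function on the unit sphere $S^2\subset\R^3$ that has oscillation at most $2$ and is $L$-Lipschitz for the distance of $\R^3$. Then, for some constant $c$,
\[
|f-c|\le1,\qquad\int_{S^2}(f-c)^2\le\frac{19}{20}\int_{S^2}|df|^2 .
\]
\end{lemma}

\begin{proof}
Give $S^2$ total measure one and assume $\int f=0$. The Poincar\'e inequality gives $I:=\int f^2\le\frac12\int|df|^2$. If $|f|\le1$, take $c=0$. Otherwise we may assume that $\max f=1+c$ with $c>0$, and then $|f-c|\le1$.

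The distance $s$ from a maximum point has distribution $\frac12s\,ds$ on $[0,2]$, and $f\ge1+c-Ls$. Hence $1+c\le4L/3$ and
\[
I\ge\int_0^{(1+c)/L}(1+c-Ls)^2\,\frac s2\,ds=\frac{(1+c)^4}{24L^2}.
\]
So $c^2/I\le24L^2c^2(1+c)^{-4}$. The right side increases for $c\in[0,1]$, and its value at $c=4L/3-1$ tends to $27/32$ as $L\to1$. For $L$ close to $1$ we obtain $\int(f-c)^2=I+c^2\le\frac{19}{10}I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} for $n=3$, $\fe=v-1$]
Put $f(x)=u(\exp_p(\rho x))/\rho$ on $S^2$. Since $|du|<1$, its oscillation is at most $2$. Shrink $r_p$, independently of $\beta$, so that $\exp_p$ is close enough to an isometry; no shrinking is needed on $\R^3$. Lemma \ref{lem:sphere} then gives a constant $c$ such that $\phi=u/\rho-c$ satisfies
\begin{equation}\label{eq:phi}
|\phi|\le1\ \text{ on }\partial B_\rho,\qquad\int_{\partial B_\rho}\phi^2\le\int_{\partial B_\rho}t^2,
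\end{equation}
where $t$ is the length of the tangential gradient of $u$.

Let $Y_\nu=g(Y,\nu)$. By \eqref{eq:3d}, $1+Y_\nu^2=v^2(1-t^2)$ and $g(S\nu,\nu)=v(1-t^2)-1$. The Cauchy--Schwarz inequality gives
\[
\phi Y_\nu+1-\phi^2\le\phi Y_\nu+\sqrt{1-\phi^2}\le\sqrt{1+Y_\nu^2}\le v\Big(1-\frac{t^2}2\Big).
\]
Since $v\ge1$, it follows that
\begin{equation}\label{eq:bdry}
g(S\nu,\nu)+2\phi Y_\nu\le3(v-1)+2(\phi^2-t^2).
\end{equation}
In the ball we have $du(Y)=v-1/v$, and therefore
\[
3(v-1)=\tr S+2\,du(Y)=\tr S+2\rho\dv(\phi Y).
\]
Integrate this over $B_\rho$ and use \eqref{eq:poh} for $T=S$, then \eqref{eq:bdry} and \eqref{eq:phi}. The result is $3E\le3\rho E'+2a\rho^2E$, which implies \eqref{eq:mono} with $\kappa=1$.
\end{proof}

\begin{remark}\label{rem:3d}
Lemma \ref{lem:alg} (3) is \cite[Lemma 4.12]{K}. It is stated there for all odd $n$, but \eqref{eq:3d} shows that it fails for $n=3$. In fact, a conservation law alone does not make $\rho^{-1}\int_{B_\rho}(v-1)$ non-decreasing on a Euclidean 3-ball. To see this, note that \eqref{eq:poh} and \eqref{eq:3d} give
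\begin{equation}\label{eq:def3}
RE'(R)-E(R)=R\int_{\partial B_R}\frac{(v-1)^2+Y_\nu^2}{v}-2\int_{B_R}\frac{(v-1)^2}{v}.
\end{equation}
Let $j(r)=\sin r/r$, $h_0=r^{-1}j'(r)\,x\times e_3$ and $h=h_0+\curl h_0$. This is a force-free field of \cite{CK}. It satisfies $\curl h=h$, $h=O(1/r)$ and $x\cdot h=-2j'(r)x_3/r$. Choose a zero $R$ of $j'$ so large that $R\int_{\partial B_R}|h|^4<2\int_{B_R}|h|^4$.

We have $(\curl-1)(\curl+1+\operatorname{grad}\dv)=-\sum\partial_i^2-1$. Extension followed by convolution with $\cos r/(4\pi r)$ therefore yields a bounded right inverse of $\curl-1$ on $C^{1,\alpha}(\overline B_{2R})$. For small $\eps$, the contraction principle gives $H=\eps h+O(\eps^3)$ with
\[
\curl H=Y:=H/\sqrt{1-|H|^2}.
\]
Together with $\dv Y=0$ this is an overdetermined elliptic system, so $H$ is smooth. By \eqref{eq:3d}, $\dv A=(\dv Y)H+(\curl H)\times Y=0$. On the other hand, \eqref{eq:def3} equals $\frac{\eps^4}4\big(R\int_{\partial B_R}|h|^4-2\int_{B_R}|h|^4\big)+O(\eps^6)<0$.
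\end{remark}

\subsection{$G_2$-dDT connections and the vanishing theorem}

\begin{proof}[Proof of Theorem \ref{thm:C} (1)]
By \cite[Lemma 5.16]{K}, the $G_2$-dDT equation says that at each point, in a suitable $G_2$-frame,
\[
\beta=\lambda_1e^{23}+\lambda_2e^{45}+\lambda_3e^{67},\qquad\lambda_1+\lambda_2+\lambda_3=\lambda_1\lambda_2\lambda_3.
\]
Put $\theta_j=\arctan\lambda_j$. Then $\sum\theta_j\in\{0,\pm\pi\}$. With $\varsigma=\cos\sum\theta_j$ we have
\[
\sum\cos^2\theta_j=1+2\varsigma\prod\cos\theta_j,\qquad\text{that is,}\qquad\tr A=3v+4\varsigma .
\]
If $\varsigma=-1$, then $1\ge3v^{-2/3}+2v^{-1}$, so $v\ge8$. These two facts also appear in the proof of \cite[Lemma 5.17]{K}.

The identity shows that $\varsigma$ is continuous, hence constant. So $T=A-\varsigma\,\id$ is divergence free, and
\[
-(v-\varsigma)\le T\le v-\varsigma,\qquad\tr T=3(v-\varsigma).
\]
Lemma \ref{lem:basic} gives the first assertion. If $\varsigma=1$, the lemma also applies to $(A,v,3)$. If $\varsigma=-1$, use $\frac79(v+1)\le v-1\le v\le v+1$.
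\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
Take $\fe=v-1$ if $n$ is odd or $n=2$, $\fe=\tr S$ if $n\ge6$ is even, and $\fe=v-\varsigma$ in the $G_2$ case. In each case $0\le\fe\le n(v-1)$, so the non-decreasing function in \eqref{eq:mono} tends to $0$ at infinity. Hence $\fe=0$ and $\beta=0$.

Let $n=4$ and $E(\rho)=\int_{B_\rho}(v-1)$. By \eqref{eq:poh}, $\rho E'(\rho)\ge\int_{B_\rho}\tr S$. Since $\tr S\ge0$ and $E=o(\log\rho)$, we get $\tr S=0$, and so $A=\id$. Now \eqref{eq:min} says that $\beta$ is harmonic. Also $\lambda_1^2=\lambda_2^2$, so $v-1=|\beta|^2/2$ is subharmonic. The mean value inequality gives $\beta=0$.
\end{proof}

\section{Concentration for the complex Monge--Amp\`ere equation}\label{sec:MA}

In this section we work on $\cx^2$. We write $\cL w=(w_{j\bar k})$ for the Levi form and $\Box w=\tr\cL w$, which is a quarter of the Euclidean Laplacian. If $\cL w>0$ and $\det\cL w\ge1$, then $\Box w\ge2$.

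\begin{proposition}\label{prop:MA}
There are $\eps_k\downarrow0$ and plurisubharmonic functions $w_k\in C^\infty(\overline B_1)$ such that
\[
\det\cL w_k=1,\qquad\eps_k^{-1}(\Box w_k-2)\wto\delta_0\quad\text{on }B_1 .
\]
\end{proposition}

The phenomenon behind this is the discontinuity of the Monge--Amp\`ere operator under $L^1$ convergence, found by Cegrell \cite{C} and Lelong \cite{L}. As in their examples, small multiples of $\log|F|$ with $F$ holomorphic play the main role.

\subsection{The curve and its weight}
For an integer $N\ge1$, set
\[
F=c_N(z_1^Nz_2-N^{-N-1}),\quad Z=\{F=0\},\quad q_0=|z_1|^2-N|z_2|^2,\quad\gamma(q)=\frac{e^{q/\sqrt N}}{\pi^2\sqrt N}.
\]
Here $c_N>0$ is chosen so that $|F|\le1/2$ on $\overline B_2$. On $Z$ we have $z_1z_2\ne0$ and $dF\neq0$. The Poincar\'e--Lelong formula reads $\Box\log|F|^2=\pi\cH^2|_Z$. Define
\[
\mu_N=\pi\gamma(q_0)\,\cH^2|_Z .
\]
Put $x=\log|z_1|^2$. On $Z$ we have $|z|^2=k(x):=e^x+N^{-2N-2}e^{-Nx}$ and $q_0=k'(x)$.

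\begin{lemma}\label{lem:muN}
$\mu_N\wto\delta_0$ on $B_1$ as $N\to\infty$.
\end{lemma}

\begin{proof}
The area form of $Z$ is $\frac12dq_0\wedge d\arg z_1$. So $q_0$ pushes $\mu_N$ forward to $N^{-1/2}e^{q/\sqrt N}dq$ on $\R$. It follows that
\[
\mu_N(B_1)\le e^{1/\sqrt N},\qquad\mu_N\{-N^{3/4}\le q_0\le0\}=1-e^{-N^{1/4}}.
\]
On $Z$, one of $|z_1|,|z_2|$ is at most $1/N$. Hence $Z\cap\{-N^{3/4}\le q_0\le0\}$ shrinks to the origin.
\end{proof}

From now on $N$ is fixed. The next function describes our solutions at distance about $e^{\tau/(2\eps)}$ from $Z$. It is modelled on the description of toric K\"ahler geodesics by the Legendre transform \cite{G}.

\begin{lemma}\label{lem:W}
There is a smooth function $W(\tau,z)$ on $(-\infty,0]\times\cx^2$, depending only on $\tau,|z_1|,|z_2|$, with the following properties.
\begin{enumerate}
\item $W(0,z)=|z|^2$, $W_\tau>0$ and $W_\tau(0,z)=\gamma(q_0(z))$.
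\item Where $z_1z_2\ne0$, $W$ is convex in $(\tau,s_1,s_2)$, where $s_j=\log|z_j|^2$. Its second derivative in the direction $(0,1,-N)$ is positive.
\item Regard the restriction of $W$ to $(-\infty,0]\times Z$ as a function of $(\tau,x)$. For each $(\tau_0,x_0)$ there is $b>0$, depending continuously on this point, such that $W$ is affine on the half-line $\{x+b\tau=x_0+b\tau_0,\ \tau\le0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q(y,z)=|z_1|^2e^y+|z_2|^2e^{-Ny}$. For $\tau\le0$, the map $y\mapsto y-\tau\gamma'(Q_y(y,z))$ has derivative at least $1$. So the equations
\begin{equation}\label{eq:yq}
y=\tau\gamma'(q),\qquad q=Q_y(y,z)
\end{equation}
have a unique solution $(y,q)$, which is smooth in $(\tau,z)$. Define
\[
W=Q(y,z)-qy+\tau\gamma(q).
\]
By \eqref{eq:yq}, $dW=d_zQ+\gamma(q)\,d\tau$. At $\tau=0$ we have $y=0$ and $q=q_0$. This gives (1).

For $z_1z_2\ne0$, the function $K(q,z)=\min_y(Q(y,z)-qy)$ is concave in $q$. It is convex in $(s_1,s_2)$, because $Q$ is jointly convex in $(y,s_1,s_2)$. The equations \eqref{eq:yq} say that $q$ is a critical point of the concave function $K+\tau\gamma$. Hence $W=\max_q(K(q,z)+\tau\gamma(q))$, which is convex in $(\tau,s_1,s_2)$. For $D=\partial_{s_1}-N\partial_{s_2}$ we have $DW=q$, and differentiating \eqref{eq:yq} gives
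\[
D^2W=\frac{Q_{yy}}{1-\tau\gamma''(q)Q_{yy}}>0 .
\]
This proves (2).

On $Z$ we have $Q(y,z)=k(x+y)$. Let $q_1$ be the value of $q$ at $(\tau_0,x_0)$, and put $b=\gamma'(q_1)$. Then $(y,q)=(b\tau,q_1)$ solves \eqref{eq:yq} along the whole half-line. There $W=k(x_0+b\tau_0)+\tau(\gamma(q_1)-bq_1)$, which proves (3).
\end{proof}

Let $b_0>0$ be the minimum of $b$ on $[-1,0]\times(Z\cap\overline B_1)$, and let $d_0$ be the oscillation of $x$ on $Z\cap\overline B_1$. We take $N$ large enough that this set is nonempty, and fix
\[
T=2+d_0/b_0 .
\]

\subsection{A subsolution}
Fix $\eta>0$. We have $\Box(\gamma(q_0)\log|F|^2)=\mu_N+f_0$, where $f_0$ is smooth off $Z$ and $|f_0|\le C/|F|$ on $\overline B_2$. The function $\Box|F|^{1/2}=\frac1{16}|F|^{-3/2}|\partial F|^2$ is locally integrable, and $\eta\Box|F|^{1/2}\ge|f_0|$ near $Z\cap\overline B_2$. Choose a smooth function $0\le\chi\le1$ that vanishes near $Z$ and equals $1$ wherever this inequality fails in $\overline B_2$. Then choose $U\in C^\infty(\overline B_2)$ with $\Box U=\eta-\chi f_0$. The function
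\[
\underline U=\gamma(q_0)\log|F|^2+\eta|F|^{1/2}+U
\]
satisfies
\begin{equation}\label{eq:Ubar}
\Box\underline U=\mu_N+f,\qquad\eta\le f\le\eta\,(1+2\Box|F|^{1/2}).
\end{equation}
For small $\eps>0$, put $\varrho=(|F|^2+e^{-T/\eps})^{1/2}$ and $\tau_\eps=\eps\log\varrho^2\in[-T,0)$. Define a smooth function on $\overline B_2$ by
\[
\underline w_\eps=W(\tau_\eps,z)+\sqrt\eps\,\tau_\eps^2+\eps\,(\eta\varrho^{1/2}+U).
\]
By Lemma \ref{lem:W} (1), as $\eps\to0$,
\begin{equation}\label{eq:exp}
\underline w_\eps=|z|^2+\eps\underline U+O(\eps^2)\quad\text{in }C^2\text{ on compact subsets of }\overline B_2\setminus Z.
\end{equation}

\begin{lemma}\label{lem:sub}
For all small $\eps$, we have $\cL\underline w_\eps>0$ and $\det\cL\underline w_\eps\ge1$ on $\overline B_2$.
\end{lemma}

\begin{proof}
We first work in a fixed compact neighborhood of $Z$ in $\overline B_2$ on which $z_1z_2\neq0$ and $\partial F\ne0$. The constants $c,C>0$ do not depend on $\eps$. Write $\cL\underline w_\eps=P+R+\eps\cL U$, where
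\[
R=(W_\tau+2\sqrt\eps\,\tau_\eps)\cL\tau_\eps+2\sqrt\eps\,\partial\tau_\eps\otimes\overline{\partial\tau_\eps}+\eps\eta\,\cL\varrho^{1/2}.
\]
Thus $P(\xi,\xi)$ is the Hessian of $W$ in $(\tau,s_1,s_2)$, evaluated as a Hermitian form on the vector $(\partial\tau_\eps(\xi),\xi_1/z_1,\xi_2/z_2)$.

By Lemma \ref{lem:W} (2), $P\ge0$. Let $\xi$ be a unit vector in $\ker\partial F$. It is a multiple of $(z_1,-Nz_2)$, so the same lemma gives $P(\xi,\xi)\ge c$. Moreover,
\[
|P-\id|\le C(|\tau_\eps|+|\partial\tau_\eps|+|\partial\tau_\eps|^2),\qquad|\tau_\eps|+|\partial\tau_\eps|\le C\eps/\varrho .
\]
This gives $\det P\ge1-C\eps/\varrho$ when $\eps\le\varrho$. When $\eps>\varrho$, the same bound follows from $P\ge0$.

For small $\eps$, each of the three terms of $R$ is a nonnegative multiple of $\partial F\otimes\overline{\partial F}$. We compute
\[
\cL\varrho^{1/2}=\varrho^{-7/2}\Big(\frac{e^{-T/\eps}}4+\frac{|F|^2}{16}\Big)\partial F\otimes\overline{\partial F},
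\]
so $\tr R\ge c\eps\varrho^{-3/2}+2\sqrt\eps\,|\partial\tau_\eps|^2$. Since $R$ has rank one and annihilates $\xi$,
\begin{align*}
\det\cL\underline w_\eps&=\det(P+\eps\cL U)+(P+\eps\cL U)(\xi,\xi)\,\tr R\\
&\ge1-C\eps\varrho^{-1}-C\eps|\partial\tau_\eps|^2+c\eps\varrho^{-3/2}+c\sqrt\eps\,|\partial\tau_\eps|^2 .
\end{align*}
So there is $r_1>0$ such that the determinant is at least $1$ on $\{|F|\le r_1\}$ for all small $\eps$. There the Levi form is positive on $\xi$, hence positive definite.

On $\{|F|\ge r_1\}$, \eqref{eq:exp} and \eqref{eq:Ubar} give $\cL\underline w_\eps=\id+O(\eps)$ and $\det\cL\underline w_\eps\ge1+\eps\eta-O(\eps^2)$.
\end{proof}

\subsection{The solution}
By a theorem of Caffarelli, Kohn, Nirenberg and Spruck \cite{CKNS}, the equation $\det\cL w=1$ on a ball has, for any smooth boundary values, a unique plurisubharmonic solution that is smooth up to the boundary. Let $w_\eps$ be the solution on $B_1$ with $w_\eps=\underline w_\eps$ on $\partial B_1$. Put
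\[
u_\eps=w_\eps-|z|^2,\qquad\underline u_\eps=\underline w_\eps-|z|^2 .
\]
Both functions are subharmonic. Since $W\le|z|^2$, we have $\underline u_\eps\le C\sqrt\eps$. The comparison principle and the maximum principle give
\begin{equation}\label{eq:sand}
\underline u_\eps\le u_\eps\le C\sqrt\eps\quad\text{on }\overline B_1 .
\end{equation}
In particular, $u_\eps$ is uniformly bounded and tends to $0$ off $Z$. The next lemma shows that near $Z$ the solution is as deep as the subsolution. Set $t_\eps=\eps\log|F|^2$.

\begin{lemma}\label{lem:deep}
Fix $\tau_0\in(-1,0)$. As $\eps\to0$, we have $w_\eps\le W(\tau_0,\cdot)+o(1)$ uniformly on $\overline B_1\cap\{t_\eps=\tau_0\}$.
\end{lemma}

\begin{proof}
It suffices to consider points $z^\eps$ of these sets that converge to some $z^*\in Z$. Let $\ell$ be the half-line of Lemma \ref{lem:W} (3) through $(\tau_0,x(z^*))$, with parameter $b\ge b_0$. On $\ell$ we have $W=h(\tau)$ for an affine function $h$.

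Choose positive integers $j_\eps$ with $\eps j_\eps\to1/b$. Let $\Sigma_\eps$ be the level set of $z_1^{j_\eps}F$ through $z^\eps$. It is a holomorphic graph over $\{z_1\ne0\}$. On it, $t_\eps$ is harmonic and
\begin{equation}\label{eq:line}
t_\eps-\tau_0=-\eps j_\eps\,(x-x(z^\eps)).
\end{equation}
Fix $0<\delta<|\tau_0|$ and consider the compact set $K_\eps=\Sigma_\eps\cap\overline B_1\cap\{t_\eps\le-\delta\}$. It contains $z^\eps$ and lies within $o(1)$ of $Z\cap\overline B_1$. By \eqref{eq:line} and the choice of $T$, we have $t_\eps\ge-T+1-o(1)$ on $K_\eps$, so $\tau_\eps=t_\eps+o(1)$ there. By \eqref{eq:line} again, $(t_\eps,x)$ lies within $o(1)$ of $\ell$. Therefore
\[
\underline w_\eps=h(t_\eps)+o(1)\quad\text{uniformly on }K_\eps .
\]
A boundary point of $K_\eps$ in $\Sigma_\eps$ lies on $\partial B_1$ or on $\{t_\eps=-\delta\}$. In the first case $w_\eps=\underline w_\eps$. In the second case \eqref{eq:sand} gives
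\[
w_\eps\le W(0,\cdot)+o(1)\le\underline w_\eps+C\delta+o(1).
\]
The function $w_\eps-h(t_\eps)$ is subharmonic on $\Sigma_\eps$. So $w_\eps(z^\eps)\le h(\tau_0)+C\delta+o(1)$. Since $h(\tau_0)=W(\tau_0,z^*)$ and $\delta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:MA}]
We first bound the measures $\eps^{-1}\Box u_\eps$ from above. We have $|\underline u_\eps|\le C\eps(1+|\log|F||)$, so \eqref{eq:exp} gives $\eps^{-1}\underline u_\eps\to\underline U$ in $L^1(B_2)$. Since these functions are subharmonic, $\eps^{-1}\Box\underline u_\eps\wto\Box\underline U$ on $B_2$. Let $\zeta=1-|z|^2$. Green's formula and \eqref{eq:sand} give
\[
\int_{B_1}\zeta\,\Box(u_\eps-\underline u_\eps)=-2\int_{B_1}(u_\eps-\underline u_\eps)\le0 .
\]
So, along a subsequence, $\eps^{-1}\Box u_\eps\wto\mu$ on $B_1$ for some Radon measure $\mu$. By \eqref{eq:Ubar},
\begin{equation}\label{eq:upper}
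\int_{B_1}\zeta\,d\mu\le\int_{B_1}\zeta\,d\mu_N+C_N\eta,
\end{equation}
where $C_N$ does not depend on $\eta$.

Next we show that $\mu\ge\mu_N$. Fix $\tau_0\in(-1,0)$ and $0\le\phi\in C_c^\infty(B_1)$. Put $l_\eps=\max(\log|F|^2,\tau_0/\eps)$. The positive measure $\Box l_\eps$ is supported on $\{t_\eps=\tau_0\}$ and tends to $\pi\cH^2|_Z$. Also $|l_\eps|+|dl_\eps|\le C/|F|$, and $1/|F|$ is integrable. Hence
\[
\frac{\tau_0}\eps\int\phi\,\Box u_\eps\le\int\phi\,l_\eps\,\Box u_\eps=\int u_\eps\,\phi\,d(\Box l_\eps)+O\Big(\int_{B_1}\frac{|u_\eps|}{|F|}\Big).
\]
The last term tends to $0$ by dominated convergence. By Lemma \ref{lem:deep},
\[
\tau_0\int\phi\,d\mu\le\pi\int_Z\phi\,\big(W(\tau_0,\cdot)-W(0,\cdot)\big)\,d\cH^2 .
\]
Divide by $\tau_0<0$ and let $\tau_0\to0$. Lemma \ref{lem:W} (1) gives $\int\phi\,d\mu\ge\int\phi\,d\mu_N$.

Together with \eqref{eq:upper}, this shows that $\mu\wto\mu_N$ as $\eta\to0$. Lemma \ref{lem:muN} and a diagonal argument finish the proof.
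\end{proof}

\section{Optimality of the exponents}\label{sec:opt}

\begin{definition}
A sequence of 2-forms $\beta_k$ on $B_1\subset\R^n$ \textbf{concentrates} on a $d$-dimensional linear subspace $\Pi$ if $c_kv(\beta_k)\wto\cH^d|_\Pi$ for some positive numbers $c_k\to0$.
\end{definition}

\begin{lemma}\label{lem:conc}
If a class contains such a sequence, then no $\kappa>d$ is admissible for $v$ or $v-1$. If every $\beta_k^\sharp$ has a kernel at every point, the same is true for $\tr A$ and $\tr S$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:alg} (1), in each case $v-n\le\fe\le nv$. Multiply \eqref{eq:adm} by $c_k$ and let $k\to\infty$. We get $\sigma^d\le C'\sigma^\kappa$ for all $\sigma<1/2$.
\end{proof}

Pulling back by a projection $\R^{n+1}\to\R^n$ preserves \eqref{eq:min} and $v$. It creates a kernel and raises $d$ by one.

\subsection{Even dimensional case}
Let $\omega=\frac{\ii}2\sum dz_j\wedge d\bar z_j$ on $\cx^m$. For a real function $\Phi$, let $\beta_\Phi=\frac{\ii}2\partial\bar\partial\Phi$, and let $\lambda_j$ be the eigenvalues of $\cL\Phi$. If the phase $\sum\arctan\lambda_j$ is a constant $\theta$, then $\beta_\Phi$ is the curvature of a dHYM connection. In that case it is minimal, and
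\begin{equation}\label{eq:vphase}
v\,\vol=e^{-\ii\theta}\prod_j(1+\ii\lambda_j)\,\vol=e^{-\ii\theta}\,\frac{(\omega+\ii\beta_\Phi)^m}{m!}.
\end{equation}

\begin{proposition}\label{prop:point}
For every $m\ge2$ there is a sequence of dHYM connections on $B_1\subset\cx^m$ that concentrates on $\{0\}$. For $m=2$, the phases can be chosen to tend to $0$.
\end{proposition}

\begin{proof}
Let $m=2$. We use the reduction to the Monge--Amp\`ere equation in \cite{JY}. Suppose that $\cL w>0$ and $\det\cL w=1$. For $0<\theta<\pi/2$, put $\Phi=(w-\cos\theta\,|z|^2)/\sin\theta$. If $\cL w$ has eigenvalues $t^{\pm1}$, then $1+\ii\lambda_j=\ii(t^{\pm1}-e^{\ii\theta})/\sin\theta$. So
\[
(1+\ii\lambda_1)(1+\ii\lambda_2)=e^{\ii\theta}\,\frac{\Box w-2\cos\theta}{\sin^2\theta}.
\]
Thus $\Phi$ has phase $\theta$, and
\begin{equation}\label{eq:v4}
v=\frac{\Box w-2}{\sin^2\theta}+\frac2{1+\cos\theta}.
\end{equation}
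Take $w_k$ from Proposition \ref{prop:MA} and $\sin\theta_k=\eps_k$. The resulting $\Phi_k$ satisfy $\eps_kv(\beta_{\Phi_k})\wto\delta_0$.

Let $m\ge3$. We use \cite[Theorem 1.2]{CPW}, which includes the following. Suppose that $(m-2)\pi/2<\Theta<m\pi/2$ and that $\underline\Psi\in C^\infty(\overline B_1)$ has phase at least $\Theta$. Then there is a smooth function on $\overline B_1$ with phase $\Theta$ and the same boundary values.

Fix $\Phi=\Phi_k$, $\theta=\theta_k$ and $L>0$, and put $\Theta=\theta+(m-2)\pi/2$. Use coordinates $(z,y)\in\cx^2\times\cx^{m-2}$. Let $\psi(y)$ be a sum of functions of one variable with $\cL\psi=\operatorname{diag}(e^{-L|y_j|^2})$. For large $\Lambda$, the function $\Psi_0=\Phi(z)+\Lambda\psi(y)$ has phase between $\Theta-O(1/\Lambda)$ and $\Theta$ on $\overline B_1$. Since $\cL\Phi$ is bounded, there is a constant $C$ such that $\Psi_0+C\Lambda^{-1}(|z|^2+|y|^2-1)$ has phase at least $\Theta$ for all large $\Lambda$. The quoted theorem and the comparison principle give $\Psi$ with phase $\Theta$ and
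\[
\Psi_0-C/\Lambda\le\Psi\le\Psi_0 .
\]

We compare the volumes by the integration by parts of Chern, Levine and Nirenberg \cite{CLN}. Every eigenvalue of $\cL\Psi$ satisfies $\arctan\lambda_j>\theta-\pi/2$. So the closed forms $\alpha=\beta_\Psi+\cot\theta\,\omega$ and $\alpha_0=\beta_{\Psi_0}+\cot\theta\,\omega$ are positive. Put $I_{i,j}=\alpha^i\wedge\alpha_0^j\wedge\omega^{m-i-j}$. Note that $I_{0,j}=O(\Lambda^{m-2})$ pointwise. We claim that
\begin{equation}\label{eq:CLN}
\int\phi\,I_{i,j}=\int\phi\,I_{0,i+j}+O(\Lambda^{m-3})\qquad\text{for each }\phi\in C_c^\infty(B_1).
\end{equation}
Indeed, moving $\partial\bar\partial$ from $\Psi-\Psi_0$ onto $\phi$ and using positivity, we get
\[
\Big|\int\phi\,(I_{i,j}-I_{i-1,j+1})\Big|\le\frac{C_\phi}\Lambda\int_{\operatorname{supp}\phi}I_{i-1,j}.
\]
So \eqref{eq:CLN} follows by induction on $i$. Now expand \eqref{eq:vphase} in powers of $\alpha$ and $\omega$. As $\Lambda\to\infty$,
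\begin{align*}
\Lambda^{2-m}\int\phi\,v(\beta_\Psi)&=\Lambda^{2-m}e^{-\ii\Theta}\int\phi\,\frac{(\omega+\ii\beta_{\Psi_0})^m}{m!}+O(\Lambda^{-1})\\
&\longrightarrow\int\phi\,v(\beta_\Phi)(z)\,e^{-L|y|^2}.
\end{align*}
Multiply by $\eps_k(L/\pi)^{m-2}$, let $L=k\to\infty$, and take a diagonal sequence with $\Lambda\ge L$.
\end{proof}

\subsection{Odd dimensional case}

\begin{proposition}\label{prop:line}
For every odd $n\ge3$ there is a sequence of minimal 2-forms on $B_1\subset\R^n$ that concentrates on a line.
\end{proposition}

\begin{proof}
For $n\ge5$, pull back the sequence of Proposition \ref{prop:point}. For $n=3$, use coordinates $(t,y)\in\R\times\R^2$ and the description after \eqref{eq:3d}. We look for $u=t-\eps f(s,y)$ with $s=\eps t$. Then
\[
1-|du|^2=\eps^2R^2,\qquad R=\big(2f_s-|d_yf|^2-\eps^2f_s^2\big)^{1/2},
\]
and $v=1/(\eps R)$. The equation $\dv(v\operatorname{grad}u)=0$ becomes
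\[
\partial_s\Big(\frac{1-\eps^2f_s}{R}\Big)=\dv_y\Big(\frac{\operatorname{grad}_yf}{R}\Big).
\]
Prescribe $f=0$ and $f_s=\frac12e^{2L|y|^2}$ at $s=0$. The equation is analytic in $\eps$, and at $\eps=0$ the coefficient of $f_{ss}$ is $-R^{-3}\neq0$. Treat $\eps$ as an additional variable. The Cauchy--Kovalevskaya theorem gives an analytic solution in a neighborhood of the compact set $\{s=0,\ |y|\le1,\ \eps=0\}$. For small $\eps>0$ we obtain a minimal 2-form on $B_1$, and $\eps v\to e^{-L|y|^2}$ uniformly as $\eps\to0$. Multiply by $L/\pi$ and let $L\to\infty$ along a diagonal sequence with $\eps L\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The exponents are admissible by Theorem \ref{thm:A}. We bound them from above by Lemma \ref{lem:conc}. For $n=2$, the constant forms $k\,dx^1\wedge dx^2$ concentrate on $\R^2$, and each density is a positive constant, so $\kappa\le2$ for all three. For odd $n$, Proposition \ref{prop:line} gives $\kappa\le1$ for all three densities. For even $n\ge4$, Proposition \ref{prop:point} gives $\kappa\le0$ for $v$ and $v-1$. The pullback of the sequence of Proposition \ref{prop:line} from $\R^{n-1}$ gives $\kappa\le2$ for $\tr A$ and $\tr S$.
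\end{proof}

\subsection{DDT connections}

\begin{proof}[Proof of Theorem \ref{thm:C} (2)]
The exponent $3$ is admissible in the $G_2$ case by part (1), and $0$ is always admissible. Let $\Phi_k$ and $\theta_k\to0$ be as in the proof of Proposition \ref{prop:point} for $m=2$. Write $\sigma_j$ for the elementary symmetric functions of the eigenvalues of the Levi form. On $\cx^3$ and $\cx^4$, phase zero implies $\sigma_1=\sigma_3$.

On $\cx^3$, the function $\Phi_k(z)-\tan\theta_k\,|z_3|^2$ has phase zero. A real $(1,1)$-form can be diagonalized by ${\rm SU}(3)\subset G_2$. So the pullback of its 2-form to $\R\times\cx^3$ is $G_2$-dDT, by the normal form recalled in the proof of part (1). The volume density is $v(\beta_{\Phi_k})/\cos\theta_k$. This sequence concentrates on a 3-plane, so $\kappa\le3$.

On $\cx^4=\cx^2\times\cx^2$, the function $\Phi_k(z)-\Phi_k(z')$ has phase zero. Its volume density is $v(\beta_{\Phi_k})(z)\,v(\beta_{\Phi_k})(z')$, so this sequence concentrates on $\{0\}$. It remains to check the ${\rm Spin}(7)$-dDT equations
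\[
\pi^2_7(\beta-*\beta^3/6)=0,\qquad\pi^4_7(\beta^2)=0
\]
for the structure $\omega^2/2+\operatorname{Re}(dz_1\wedge\dots\wedge dz_4)$. The space $\Lambda^2_7$ is spanned by $\omega$ and forms of type $(2,0)+(0,2)$, and $\Lambda^4_7$ is orthogonal to the $(2,2)$-forms. For a $(1,1)$-form the equations therefore reduce to $\sigma_1=\sigma_3$. Hence $\kappa\le0$.
\end{proof}

\end{document}
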